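\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pdim}{pdim}

\title{Tight bounds for independent set covers\\ and graph verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of independent sets needed to cover the non-edges of an $n$-vertex graph of maximum degree $\Delta$. Alon proved in 1986 that $\cO(\Delta^2\log n)$ sets suffice, and Eaton and R\"odl showed in 1996 that $\Omega(\Delta^2\log n/\log\Delta)$ sets can be necessary. We prove that the lower bound is tight whenever $\log n\ge(\log\Delta)^{1+\eps}$, and that it is tight up to a factor of $\log\log\Delta$ for all $n\ge\Delta^2$.

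In the first range, this determines the number of maximal independent set queries needed to verify a graph, and our proof also improves the bound of Eaton and R\"odl on the Prague dimension from $\cO(\Delta\log n)$ to $\cO(\Delta\log n/\log\Delta)$. The main ingredient is a construction of set families in which every member has many disjoint own subsets.
\end{abstract}

\section{Introduction}

A maximal independent set query to a hidden graph $G=(V,E)$ specifies a set $Q\subseteq V$, and is answered by an arbitrary maximal independent set of $G[Q]$. Konrad, O'Sullivan, and Traistaru \cite{KOT24} showed that a randomised algorithm can reconstruct any $n$-vertex graph of maximum degree $\Delta$ with $\cO(\Delta^2\log n)$ such queries. Michel and Scott \cite{MS24} proved lower bounds of $\Omega(\Delta^2\log(n/\Delta))$ for non-adaptive algorithms and $\Omega(\Delta^2\log(n/\Delta)/\log\Delta)$ for adaptive ones. For deterministic non-adaptive algorithms they were also left with a factor of $\log\Delta$, which they traced to the gap between the known bounds for cover-free families.

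The answers to a set of queries only prove that two vertices are non-adjacent if some answer contains both of them. So the following older question lies underneath the reconstruction problem.
\begin{quote}
How many independent sets are needed to cover all non-edges of a graph?
\end{quote}
Here too, the known bounds differ by a factor of $\log\Delta$. We close this gap for all but the smallest values of $n$.

\textbf{Independent set covers.} Let $\theta(G)$ be the least number of independent sets of $G$ such that any two non-adjacent vertices lie together in one of them. This is the edge clique cover number, or intersection number, of the complement of $G$, which goes back to Erd\H{o}s, Goodman, and P\'osa \cite{EGP66}. Let $\theta(n,\Delta)$ be the maximum of $\theta(G)$ over all $n$-vertex graphs of maximum degree at most $\Delta$. Using random independent sets, Alon \cite{A86} proved that $\theta(n,\Delta)=\cO(\Delta^2\log n)$. Eaton and R\"odl \cite{ER96} showed that this is close to best possible.

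\begin{theorem}[Eaton and R\"odl]\label{thm:lower}
If $\Delta\ge2$ and $n\ge\Delta^2$, then $\theta(n,\Delta)=\Omega(\Delta^2\log n/\log\Delta)$.
\end{theorem}

As far as we know, neither bound has been improved since. We show that the random construction is not optimal, and that the lower bound gives the correct order.

\begin{theorem}\label{thm:cover}
Fix $\eps>0$, and let $\Delta\ge2$ and $n\ge\Delta^2$. If $\log n\ge(\log\Delta)^{1+\eps}$, then
\[
\theta(n,\Delta)=\Theta\left(\frac{\Delta^2\log n}{\log\Delta}\right).
\]
Without the last assumption, this holds up to a factor of $\cO(1+\log\log\Delta)$.
\end{theorem}

In particular, this covers the case where $n$ is large in terms of $\Delta$. At the other extreme, if $\Delta=n^c$ for a fixed $0<c\le 1/2$, it improves Alon's bound from $\cO(\Delta^2\log\Delta)$ to $\cO(\Delta^2\log\log\Delta)$.

\textbf{Prague dimension.} Our independent sets can be arranged into few colourings. Throughout, colourings are proper, and a colouring \emph{covers} a pair of vertices if it gives them the same colour. For $2\le\Delta\le n$, put
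\[
\ell=\frac{\log n}{\log\Delta}\qquad\text{and}\qquad f(n,\Delta)=\ell\left(1+\frac{\log\log\Delta}{\log(2\ell)}\right).
\]
Note that $f(n,\Delta)\le(1+\log\log\Delta)\ell$, and that $f(n,\Delta)\le(1+1/\eps)\ell$ if $\log n\ge(\log\Delta)^{1+\eps}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2\le\Delta\le n$. The non-edges of any $n$-vertex graph of maximum degree at most $\Delta$ can be covered by $\cO(\Delta f(n,\Delta))$ colourings, each using $\cO(\Delta)$ colours.
\end{theorem}

Taking all colour classes gives the upper bounds in Theorem~\ref{thm:cover}. The \emph{Prague dimension}, or product dimension, $\pdim(G)$ is the least $t$ such that $G$ is an induced subgraph of a direct product of $t$ complete graphs \cite{NR78,LNP80}. Equivalently, it is the least number of colourings that cover all non-edges and do not all agree on any pair of vertices. The second condition can be met by adding one injective colouring. Let $\pdim(n,\Delta)$ be the maximum over all $n$-vertex graphs of maximum degree at most $\Delta$. Eaton and R\"odl \cite{ER96} proved that, for $n\ge\Delta^2$,
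\begin{equation}\label{eq:pdim}
\Omega\left(\frac{\Delta\log n}{\log\Delta+\log\log n}\right)\le\pdim(n,\Delta)\le\cO(\Delta\log n).
\end{equation}
Theorem~\ref{thm:main} improves the upper bound, and matches the lower bound in a wide range.

\begin{theorem}\label{thm:pdim}
Fix $\eps>0$, and let $\Delta\ge2$ and $n\ge\Delta^2$. If $\log n\ge(\log\Delta)^{1+\eps}$, then
\[
\pdim(n,\Delta)=\cO\left(\frac{\Delta\log n}{\log\Delta}\right).
\]
This is tight if also $\log n\le\Delta^{1/\eps}$.
\end{theorem}

\textbf{Graph verification.} In the verification problem, an algorithm is given a graph $H$ and has to decide whether the hidden graph equals $H$. This is the usual companion of the reconstruction problem in other query models \cite{RS07,KMZ18}.

\begin{theorem}\label{thm:verify}
Fix $\eps>0$, and let $\Delta\ge2$, $n\ge\Delta^2$, and $\log n\ge(\log\Delta)^{1+\eps}$. The number of maximal independent set queries that a deterministic algorithm needs in the worst case to verify an $n$-vertex graph of maximum degree at most $\Delta$ is $\Theta(\Delta^2\log n/\log\Delta)$. This holds both for adaptive and for non-adaptive algorithms.
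\end{theorem}

Thus the adaptive lower bound of Michel and Scott has exactly the order of the cost of checking a correct guess. By their non-adaptive lower bound, checking is cheaper than non-adaptive reconstruction by a factor of $\Omega(\log\Delta)$.

\textbf{Own subsets.} A subset of a member $F$ of a family $\cF$ is an \emph{own subset} of $F$ if no other member contains it. Own subsets are the standard tool for bounding the size of cover-free families \cite{F96}, and counting them is what produces the logarithm in the bound of D'yachkov and Rykov \cite{DR82}. Suppose that $\cF$ has a ground set of size $s$ and that every member has $q\ge2$ disjoint own subsets. One of these has size at most $s/q$, and so $\log|\cF|=\cO((s/q)\log q)$. We need families that attain this bound.

\begin{theorem}\label{thm:family}
Let $h\ge16$ be an integer and let $m\ge2$ be even. There are integers $s\le(mh)^{8m}$ and $q\ge s/(128h^6)$, and a family $\cF$ of subsets of $[s]$ with
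\[
\log|\cF|\ge\tfrac14 h^6m\log h,
\]
such that every member of $\cF$ has $q$ pairwise disjoint own subsets.
\end{theorem}

The closest earlier result is the theorem of Gargano, K\"orner, and Vaccaro \cite{GKV94} on Sperner capacities. It yields families attaining the counting bound for fixed $q$ and $s\to\infty$, but our application needs a small ground set.

To see how such a family is used, suppose that $C$ is an independent set and that every vertex of a set $D$ has one neighbour in $C$. Label the vertices of $C$ by distinct members of $\cF$, and let each vertex of $D$ pick a random own subset of the label of its neighbour. For a point $x$, take the vertices of $C$ whose label misses $x$ and the vertices of $D$ whose subset contains $x$. There are no edges between these two sets, and every non-edge between $C$ and $D$ is captured for some $x$. Moreover, the degrees inside $D$ have dropped by a factor of about $q$, so the second set splits into few independent sets. The remaining work is to reduce an arbitrary graph to this situation while losing only a constant factor.

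We prove Theorem~\ref{thm:family} in Section~\ref{sec:family} and carry out the reduction in Section~\ref{sec:frames}. Section~\ref{sec:colourings} combines the two to prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains short proofs of the lower bounds of Eaton and R\"odl and the proof of Theorem~\ref{thm:verify}. Section~\ref{sec:open} discusses what remains open.

\textbf{Notation.} Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. We write $N[x]$ for the closed neighbourhood of a vertex $x$, and $\|z\|$ for the Euclidean norm. Implicit constants are absolute, except that they may depend on $\eps$ in statements where $\eps$ is fixed.

\section{Families with many own subsets}\label{sec:family}

We construct the family in two steps. The first step gives a family whose members are unions of own pairs, but which cover only about a $1/h^2$ proportion of the ground set. This is a Ruzsa--Szemer\'edi graph, and the construction is a variant of one by Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld, and Samorodnitsky \cite{FLNRRS02}.

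\begin{lemma}\label{lem:sparse}
Let $h\ge16$, let $m\ge2$ be even, and put $q_0=(mh)^m\cdot m/2$. There is a family $\mathcal U$ of at least $h^{m/4}$ sets on at most $8h^2q_0$ points in which every member is the union of $q_0$ disjoint own subsets of size two.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq[h]^m$ be a maximal set of vectors any two of which differ in at least $m/2$ coordinates. By maximality, $|\Sigma|\ge h^m/(2^mh^{m/2})\ge h^{m/4}$. Put $\gamma=m/2$ and $R=mh^2$. Distinct $z,z'\in\Sigma$ satisfy
\begin{equation}\label{eq:distance}
\gamma\le\|z-z'\|^2\le m(h-1)^2\le R-\gamma.
\end{equation}
The ground set is the disjoint union of $X=[mh]^m\times\mathbb Z_R$ and $Y=[mh+h]^m\times\mathbb Z_R$. Its size is at most $(1+e)(mh)^mR\le8h^2q_0$. We regard $[\gamma]$ as a subset of $\mathbb Z_R$.

For $z\in\Sigma$, pair every $(x,y)\in X$ such that $2\langle x,z\rangle+y\in[\gamma]$ with the point $(x+z,y-\|z\|^2)\in Y$. This gives $q_0$ disjoint pairs, and we let $U_z$ be their union. Note that every $(x',y')\in U_z\cap Y$ satisfies $2\langle x',z\rangle+y'-\|z\|^2\in[\gamma]$.

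Suppose that one of these pairs lies in $U_{z'}$ for some $z'\ne z$. Then $[\gamma]$ contains both $2\langle x,z'\rangle+y$ and
\[
2\langle x+z,z'\rangle+y-\|z\|^2-\|z'\|^2=2\langle x,z'\rangle+y-\|z-z'\|^2,
\]
which contradicts \eqref{eq:distance}. So $\mathcal U=\{U_z:z\in\Sigma\}$ is as required.
\end{proof}

In the second step we overlay $h^2$ members of $\mathcal U$ to obtain a dense set. We place them along different directions of an affine plane, as in the codes of Kautz and Singleton \cite{KS64}, so that they overlap little. An own pair of one of them then detects a change in that member, provided that the others stay the same. To guarantee this situation, we use many planes and look at an extreme position at which two labels differ. Gargano, K\"orner, and Vaccaro \cite{GKV94} exploit the first and the last such position. We obtain many extreme positions from points in convex position, in the spirit of Behrend \cite{B46}.

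\begin{proof}[Proof of Theorem~\ref{thm:family}]
Take $\mathcal U$ and $q_0$ from Lemma~\ref{lem:sparse}, put $k=h^2$, and choose a prime $p$ with $8kq_0\le p\le16kq_0$. We may assume that the ground set of $\mathcal U$ is $\mathbb F_p$. For $U\in\mathcal U$ and $b\in[k]$, let
\[
U^{(b)}=\{(\alpha,\beta)\in\mathbb F_p^2:\alpha+b\beta\in U\}.
\]
Each of the $q_0$ own pairs $\{x,x'\}$ of $U$ gives $p$ \emph{lifted pairs} $\{(x-b\beta,\beta),(x'-b\beta,\beta)\}$, one for each $\beta\in\mathbb F_p$. These $q_0p$ pairs partition $U^{(b)}$, and none of them lies in $T^{(b)}$ for any $T\in\mathcal U\setminus\{U\}$. Moreover, if $b'\ne b$, then $|U^{(b)}\cap T^{(b')}|=|U||T|=4q_0^2$ for all $T\in\mathcal U$.

Let $Z=[k]\times[k^2]$ and $W=[2k]\times[2k^2]$, and put $v_b=(b,b^2)$ for $b\in[k]$. Our ground set is $W\times\mathbb F_p^2$. For every map $g\colon Z\to\mathcal U$, define
\[
F_g=\bigcup_{z\in Z}\ \bigcup_{b\in[k]}\{z+v_b\}\times g(z)^{(b)}.
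\]
Fix $g$. Call a lifted pair of $g(z)^{(b)}$ \emph{private} if it is disjoint from $g(z')^{(b')}$ whenever $z'\in Z$, $b'\ne b$, and $z'+v_{b'}=z+v_b$. At most $4kq_0^2\le q_0p/2$ lifted pairs fail this condition. So, with $q_1=\lceil q_0p/2\rceil$, we can choose distinct private pairs $P(z,b,1),\dots,P(z,b,q_1)$ for all $z$ and $b$. For $b\in[k]$ and $j\in[q_1]$, let
\[
A_{b,j}=\bigcup_{z\in Z}\{z+v_b\}\times P(z,b,j)\subseteq F_g.
\]
As the pairs are private, these $q=kq_1$ sets are pairwise disjoint.

We claim that $A_{b,j}\not\subseteq F_{g'}$ for every $g'\ne g$. The linear function $\psi(x,y)=2bx-y$ satisfies $\psi(v_b)-\psi(v_{b'})=(b-b')^2$. Among all $z\in Z$ with $g(z)\ne g'(z)$, choose one that maximises $\psi(z)$. If $z'\in Z$, $b'\ne b$, and $z'+v_{b'}=z+v_b$, then $\psi(z')>\psi(z)$, and so $g'(z')=g(z')$. Hence $P(z,b,j)$ is disjoint from $g'(z')^{(b')}$ for all such $z'$ and $b'$. It is also not contained in $g'(z)^{(b)}$, because $g'(z)\ne g(z)$. Therefore $\{z+v_b\}\times P(z,b,j)\not\subseteq F_{g'}$, which proves the claim.

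So the sets $F_g$ are distinct, and each has $q$ disjoint own subsets in the family $\cF$ that they form. We have $\log|\cF|=k^3\log|\mathcal U|\ge\frac14h^6m\log h$. The ground set has size $s=4k^3p^2$, and so $s/q\le8k^2p/q_0\le128h^6$. Finally,
\[
s\le1024k^5q_0^2=256m^2h^{10}(mh)^{2m}\le(mh)^{2m+12}\le(mh)^{8m}.\qedhere
\]
\end{proof}

\section{Splitting the graph}\label{sec:frames}

In this section, $\Delta$ is sufficiently large, $G$ has maximum degree at most $\Delta$, and $V=V_1\cup V_2$ is a partition of its vertex set. We put $\xi=\Delta^{-1/10}$ and $L=\lceil10\log\Delta\rceil$.

We use two standard tools, see \cite{AS16}. Chernoff's bounds state that a sum $S$ of independent indicator variables with mean at most $\mu$ satisfies $\mathbb P(S\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$ for $0<\eta\le1$, and $\mathbb P(S\ge t)\le(e\mu/t)^t$ for $t>0$. The local lemma concerns finitely many events, each determined by some of a set of independent variables. It states that the events can all be avoided if they have weights $w_A\in(0,1)$ with $\mathbb P(A)\le w_A\prod_B(1-w_B)$, where $B$ ranges over the other events that share a variable with $A$. We will apply the following consequence three times.

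\begin{lemma}\label{lem:balance}
Consider independent random choices and finitely many sums. Each sum $S$ adds up at most $\Delta^2$ indicator variables, each determined by a different choice, and has mean at most $\mu_S$, where $\mu_S\ge\Delta^{1/4}$. If every choice is involved in at most $\Delta^2$ sums, then there is an outcome in which $S\le(1+\xi)\mu_S$ for all $S$.
\end{lemma}

\begin{proof}
Each inequality fails with probability at most $\exp(-\Delta^{1/20}/3)\le1/(4\Delta^4)$, and shares a choice with at most $\Delta^4$ others. Apply the local lemma with weights $1/(2\Delta^4)$.
\end{proof}

A \emph{frame} of size $|I|$ is a sequence $(C_i,D_i)_{i\in I}$ in which the sets $C_i$, which may be empty, partition $V_1$, and $D_i\subseteq V_2$ for all $i$. It \emph{contains} the pairs in $\bigcup_iC_i\times D_i$. It is a \emph{$(d,\delta)$-frame} if
\begin{itemize}
\item for all $i$, every vertex of $C_i\cup D_i$ has at most $d$ neighbours in $C_i$,
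\item for all $i$, the graph $G[D_i]$ has maximum degree at most $\delta$, and
\item every vertex lies in at most $\delta/d$ of the sets $D_i$.
\end{itemize}

We want to reduce $d$ to $1$ while keeping $\delta$ large. Repeated random splitting with the local lemma, as used by Alon \cite{A92}, reduces degrees efficiently. However, a single partition of $V_1$ into $\cO(\Delta)$ parts cannot in general give every vertex a bounded number of neighbours in each part \cite{HMR97}. We therefore offer $L$ splittings of each part and let every vertex of $D_i$ choose one that suits it, much as in multi-level perfect hashing \cite{FKS84}. This multiplies the number of frames by $L$. As almost all splittings suit each vertex, it also divides $\delta$ by almost $L$.

\begin{lemma}\label{lem:split}
Let $(C_i,D_i)_{i\in I}$ be a $(d,\delta)$-frame with $1\le d\le2\sqrt\Delta$ and $\Delta^{0.9}\le\delta\le4\Delta$. Let $k\in\mathbb N$ and $0<\eta\le1/2$. Suppose that for all $i\in I$ and $x\in C_i\cup D_i$, some maps $C_i\to[k]$ are declared \emph{bad} for $x$, that this depends only on their values on $N[x]\cap C_i$, and that a uniformly random map is bad for $x$ with probability at most
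\[
\beta=\min\left\{\frac1{8(d+1)^2},\ \eta e^{-1-1/\eta}\right\}.
\]
Put $\delta_1=(1+\xi)\delta/((1-\eta)L)$. Then there are maps $\chi_{i,1},\dots,\chi_{i,L}\colon C_i\to[k]$ and partitions $D_i=D_{i,1}\cup\dots\cup D_{i,L}$ such that, for every $j\in[L]$,
\begin{itemize}
\item for all $i$, the map $\chi_{i,j}$ is not bad for any vertex of $C_i\cup D_{i,j}$,
\item for all $i$, the graph $G[D_{i,j}]$ has maximum degree at most $\delta_1$, and
\item every vertex lies in at most $\delta_1/d$ of the sets $D_{i,j}$ with $i\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, and choose all values of $\chi_{i,1},\dots,\chi_{i,L}$ independently and uniformly at random. For $v\in C_i$ and $j\in[L]$, let $A_{v,j}$ be the event that $\chi_{i,j}$ is bad for $v$. For $u\in D_i$, let $B_u$ be the event that at least $\eta L$ of the maps are bad for $u$. Then
\[
\mathbb P(A_{v,j})\le\frac1{8(d+1)^2}\qquad\text{and}\qquad\mathbb P(B_u)\le\left(\frac{e\beta}{\eta}\right)^{\eta L}\le e^{-L}\le\frac{2^{-L}}{4\Delta^2}.
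\]
Every event depends on the values at no more than $d+1$ vertices of $C_i$. So it shares a variable with at most $(d+1)\Delta\le\Delta^2$ events $B_u$, and, for each $j$, with at most $(d+1)^2$ events $A_{v,j}$. In the case of an event $A_{v,j}$, only one index $j$ is relevant. Give the events $A_{v,j}$ weight $1/(2(d+1)^2)$ and the events $B_u$ weight $1/(2\Delta^2)$. The product in the local lemma is then at least $1/4$ for $A_{v,j}$ and at least $2^{-L-1}$ for $B_u$. Hence we can fix the maps so that none of these events occurs. We do this for every $i$.

Next, for all $i$ and $u\in D_i$, independently choose a uniformly random $j$ among the at least $(1-\eta)L$ indices for which $\chi_{i,j}$ is not bad for $u$, and put $u$ into $D_{i,j}$. For $u\in D_i$ and $j\in[L]$, the number of neighbours of $u$ in $D_{i,j}$ has mean at most $\delta/((1-\eta)L)$. For $u\in V_2$ and $j\in[L]$, the number of indices $i$ with $u\in D_{i,j}$ has mean at most $\delta/((1-\eta)Ld)$. Both bounds exceed $\Delta^{1/4}$. Each of these sums has at most $4\Delta$ terms, and each choice is involved in at most $(\Delta+1)L$ sums. Lemma~\ref{lem:balance} now gives the required partitions.
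\end{proof}

For each $j\in[L]$, the pairs $(\chi_{i,j}^{-1}(c),D_{i,j})$ with $i\in I$ and $c\in[k]$ form a frame of size $k|I|$, in which every vertex of $V_2$ appears at most $k\delta_1/d$ times. Together, these $L$ frames contain the same pairs as the original frame. Iterating this operation gives the reduction that we need.

\begin{lemma}\label{lem:frames}
There are $M$ and $\delta$ with $\Delta^{0.9}\le\delta\le\Delta$ and $M\delta=\cO(\Delta)$, and $M$ frames that together contain $V_1\times V_2$, such that each of them is a $(1,\delta)$-frame of size $\cO(\Delta)$ whose sets $C_i$ are independent.
\end{lemma}

\begin{proof}
Partition $V_1$ uniformly at random into $\lceil\sqrt\Delta\rceil$ parts. By Lemma~\ref{lem:balance}, there is an outcome in which every vertex has at most $2\sqrt\Delta$ neighbours in each part. Taking $D_i=V_2$ for all $i$ gives a $(2\sqrt\Delta,4\Delta)$-frame of size at most $2\sqrt\Delta$ that contains $V_1\times V_2$.

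Let $d_0$ be a large absolute constant. Suppose that $V_1\times V_2$ is contained in $M$ frames, each a $(d,\delta)$-frame of size $K$, where $d\ge d_0$. Put
\[
k=\lceil\sqrt d\,\rceil,\qquad\eta=d^{-1/8},\qquad d'=(1+\eta)d/k.
\]
Call a map $C_i\to[k]$ bad for $x$ if it takes the same value on more than $d'$ neighbours of $x$. By Chernoff's bound, this has probability at most $k\exp(-\eta^2d/(3k))\le2\sqrt d\exp(-d^{1/4}/6)$, which is at most $\beta$ if $d_0$ is large enough. So Lemma~\ref{lem:split} replaces each frame by $L$ frames of size $kK$. These are $(d',\delta')$-frames for $\delta'=(1+\eta)\delta_1$, since $k\delta_1/d=\delta'/d'$. This step multiplies $Kd$ by $1+\eta$, and it multiplies $M\delta$ by $(1+\xi)(1+\eta)/(1-\eta)$.

We repeat this until $d<d_0$. As $1\le d'\le d^{2/3}$, there are $\cO(\log\log\Delta)$ steps, and the values of $\eta$ have bounded sum. Hence $Kd=\cO(\Delta)$ and $M\delta=\cO(\Delta)$ throughout. Also $\delta/L\le\delta'\le\delta$ in each step, and so
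\[
4\Delta\ge\delta\ge\Delta L^{-\cO(\log\log\Delta)}\ge\Delta^{0.95}
\]
throughout. In particular, the hypotheses of Lemma~\ref{lem:split} remain valid.

Once $1\le d<d_0$, we apply Lemma~\ref{lem:split} one more time, with $\eta=1/2$ and the constant $k=\lceil100(d_0+1)^4\rceil$. Now a map is bad for $x$ if it is not injective on $N[x]\cap C_i$. This has probability at most $(d_0+1)^2/k\le\beta$. The resulting frames are $(1,k\delta_1)$-frames whose sets $C_i$ are independent. Since $\delta/L\le k\delta_1\le4k\delta/L$, we have $\Delta^{0.9}\le k\delta_1\le\Delta$, and this last step changes $K$ and $M\delta$ only by constant factors.
\end{proof}

\section{Covering with colourings}\label{sec:colourings}

We now combine the frames with a family that has many own subsets.

\begin{lemma}\label{lem:across}
Let $\Delta$ be sufficiently large, let $G$ have at most $n$ vertices and maximum degree at most $\Delta$, and let $V=V_1\cup V_2$ be a partition. Let $\cF$ be a family of at least two subsets of $[s]$, where $s\le\Delta^{1/4}$, in which every member has $q\ge1$ disjoint own subsets. Then the non-edges between $V_1$ and $V_2$ can be covered by
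\[
\cO\left(\Delta\cdot\frac sq\cdot\left\lceil\frac{\log n}{\log|\cF|}\right\rceil\right)
\]
colourings of $G$, each using $\cO(\Delta)$ colours.
\end{lemma}

\begin{proof}
We may assume that $V_2\ne\emptyset$. Own subsets are non-empty, so $q\le s$. Take the $M$ frames given by Lemma~\ref{lem:frames}, and fix one of them, say $(C_i,D_i)_{i\in I}$. A \emph{token} is a pair $(u,i)$ with $u\in D_i$. Let $\phi(u,i)$ be the unique neighbour of $u$ in $C_i$ if there is one, and a new symbol $*$ otherwise.

Fix a map $\lambda\colon V_1\cup\{*\}\to\cF$. For every token $(u,i)$, independently choose a uniformly random set $A_{u,i}$ among the $q$ disjoint own subsets of $\lambda(\phi(u,i))$. For $x\in[s]$, let $T_x$ be the set of tokens with $x\in A_{u,i}$. Each token lies in $T_x$ with probability at most $1/q$.

Say that distinct tokens $(u,i)$ and $(u',i')$ \emph{conflict} if $u=u'$, or if $i=i'$ and $uu'\in E$. Every token has at most $\delta$ conflicts of each kind. For every token, every $x$, and each kind, the number of conflicts with tokens in $T_x$ has mean at most $\delta/q$, and $\delta/q\ge\Delta^{1/4}$. Each choice is involved in at most $2\delta s\le\Delta^2$ of these sums. By Lemma~\ref{lem:balance}, we can fix the choices so that every token conflicts with at most $4\delta/q$ tokens of each set $T_x$. We can then greedily partition each $T_x$ into at most $5\delta/q$ classes without conflicts.

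For every $x\in[s]$ and every class $T$ of $T_x$, consider the sets
\[
J_i=\{v\in C_i:x\notin\lambda(v)\}\cup\{u\in D_i:(u,i)\in T\}\qquad(i\in I).
\]
They are pairwise disjoint, as no vertex has two tokens in $T$. They are also independent. Indeed, $C_i$ is independent, and so is $J_i\cap D_i$ because $T$ has no conflicts. If $u\in J_i\cap D_i$ has a neighbour $v\in C_i$, then $x\in A_{u,i}\subseteq\lambda(v)$, and so $v\notin J_i$. Use the sets $J_i$ as colour classes, and colour the remaining vertices with $\Delta+1$ new colours. In total we obtain at most $5\delta s/q$ colourings, each with $\cO(\Delta)$ colours.

Let $v\in C_i$ and $u\in D_i$ be non-adjacent, so that $v\ne\phi(u,i)$. If $\lambda(v)\ne\lambda(\phi(u,i))$, then $A_{u,i}\not\subseteq\lambda(v)$, since $A_{u,i}$ is an own subset. For any $x\in A_{u,i}\setminus\lambda(v)$, the class of $T_x$ that contains $(u,i)$ gives a colouring that covers $uv$.

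Since $|V_1\cup\{*\}|\le n$, there are $\lceil\log n/\log|\cF|\rceil$ maps $\lambda$ such that any two elements are distinguished by one of them. We apply the construction to each of these maps and each frame. This covers all non-edges between $V_1$ and $V_2$, and the bound follows from $M\delta=\cO(\Delta)$.
\end{proof}

For small degrees, the upper bound in \eqref{eq:pdim} is good enough. We include a proof because we need to control the number of colours.

\begin{lemma}\label{lem:random}
Let $\Delta\ge1$ be an integer. The non-edges of a graph with at most $n$ vertices and maximum degree at most $\Delta$ can be covered by $\cO(\Delta\log n)$ colourings with $3\Delta$ colours.
\end{lemma}

\begin{proof}
Colour the vertices in a fixed order, giving each a uniformly random colour from $[3\Delta]$ that is not used on its earlier neighbours. Let $u$ and $v$ be non-adjacent, with $u$ before $v$. Each earlier neighbour of $v$ gets the same colour as $u$ with probability at most $1/(2\Delta)$. So the colour of $u$ is available at $v$ with probability at least $1/2$, and $uv$ is covered with probability at least $1/(6\Delta)$. By a union bound, $\lceil12\Delta\ln n\rceil$ independent colourings cover all non-edges with positive probability.
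\end{proof}

It remains to choose the parameters and to deal with the non-edges inside $V_1$ and $V_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:random}, we may assume that $\Delta$ is sufficiently large. We first cover the non-edges across a partition $V=V_1\cup V_2$ of a graph with at most $n$ vertices. Apply Theorem~\ref{thm:family} with
\[
h=\max\left\{16,\left\lfloor\min\{\ell,\log\Delta\}^{1/6}\right\rfloor\right\}\qquad\text{and}\qquad m=2\left\lfloor\frac{\log\Delta}{200\log\log\Delta}\right\rfloor.
\]
Then $m,h\le\log\Delta$, and so $s\le(\log\Delta)^{16m}\le\Delta^{1/4}$. Moreover, $h^6=\cO(\ell)$ and $\log h=\Omega(\min\{\log(2\ell),\log\log\Delta\})$. By Lemma~\ref{lem:across}, the number of colourings needed for the non-edges between $V_1$ and $V_2$ is
\begin{equation}\label{eq:across}
\cO\left(\Delta\left(h^6+\frac{\log n}{m\log h}\right)\right)=\cO\left(\Delta\ell\left(1+\frac{\log\log\Delta}{\log h}\right)\right)=\cO(\Delta f(n,\Delta)).
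\end{equation}

In a maximum cut of a graph, every vertex has at most half of its neighbours on its own side. By repeatedly taking maximum cuts, we obtain nested partitions $\mathcal P_0,\mathcal P_1,\dots$ of $V$, where $\mathcal P_i$ has at most $2^i$ parts, each inducing maximum degree at most $\Delta_i=\lfloor\Delta/2^i\rfloor$. Let $j$ be the first index with $\Delta_j<\sqrt\Delta$.

For $i<j$, apply \eqref{eq:across} with $\Delta_i$ in place of $\Delta$ to the cut of each part of $\mathcal P_i$. Since $\sqrt\Delta\le\Delta_i\le\Delta$, we have $f(n,\Delta_i)\le2f(n,\Delta)$. Colourings of different parts can be combined by using disjoint sets of colours. So all these cuts are handled by $\cO(2^{-i}\Delta f(n,\Delta))$ colourings of $G$, each with $\cO(2^i\Delta_i)=\cO(\Delta)$ colours.

In the same way, Lemma~\ref{lem:random} covers the non-edges inside the parts of $\mathcal P_j$ by $\cO(\sqrt\Delta\log n)=\cO(\Delta\ell)$ colourings with $\cO(\Delta)$ colours. Every non-edge is now covered, and summing over $i$ completes the proof.
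\end{proof}

\section{Lower bounds and verification}\label{sec:lower}

The lower bounds in Theorems~\ref{thm:cover} and~\ref{thm:pdim} are due to Eaton and R\"odl \cite{ER96}. We give short counting proofs, which also provide the strict degree bound that we need for verification.

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in \eqref{eq:pdim}]
Let $r=\lfloor\Delta/2\rfloor$ and $g=\lfloor n/(2r)\rfloor\ge2$, so that $\log g=\Omega(\log n)$. Take two arrays of vertices, each with $r$ rows and $g$ columns. Make every column a clique, and put a perfect matching between every row of the first array and every row of the second. This gives a family $\mathcal G$ of $(g!)^{r^2}\ge g^{gr^2/2}$ graphs, all of maximum degree $2r-1<\Delta$. Adding isolated vertices to reach $n$ vertices does not decrease $\theta$ or $\pdim$.

Suppose that $\theta(G)\le t$ for all $G\in\mathcal G$. An independent set has at most one vertex in each column, so there are at most $(r+1)^{2g}$ possibilities for it. A cover determines its graph, and hence $(r+1)^{2gt}\ge g^{gr^2/2}$. This gives $t\ge r^2\log g/(4\log(r+1))$, as required.

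Now suppose that $\pdim(G)\le t$ for all $G\in\mathcal G$, and take $t$ colourings that cover the non-edges of $G$. Replace every colour of every colouring by an independent uniformly random element of $[4t]$. Call a matching edge \emph{lost} if its ends now agree in one of the $t$ maps. This has probability at most $1/4$, so there is an outcome with at most $gr^2/4$ lost edges. The new maps determine the matching edges that are not lost, since these are the pairs across the arrays that never agree. There are then at most $g^{gr^2/4}$ ways to complete the matchings. So $(4t)^{2grt}g^{gr^2/4}\ge g^{gr^2/2}$, which gives $t\log(4t)\ge(r\log g)/8$. The lower bound in \eqref{eq:pdim} follows.
\end{proof}

Together with Theorem~\ref{thm:main}, this proves Theorems~\ref{thm:cover} and~\ref{thm:pdim}. We turn to verification.

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
Let $H$ be the given graph. Query the sets in a cover of its non-edges by $\theta(H)$ independent sets. A query is answered by the whole queried set exactly if that set is independent in $G$, so these queries decide whether $G\subseteq H$. Also, greedily partition the edges of $H$ into at most $2\Delta^2$ induced matchings, and query the vertex set of each. If $G\subseteq H$, then an edge of such a matching belongs to $G$ exactly if the answer omits one of its ends. So $\theta(H)+2\Delta^2$ non-adaptive queries suffice, and the upper bound follows from Theorem~\ref{thm:cover}.

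For the lower bound, let $H$ have maximum degree less than $\Delta$ and $\theta(H)=\Omega(\Delta^2\log n/\log\Delta)$, as in the preceding proof. Run a deterministic algorithm with hidden graph $H$. If some non-edge $uv$ is not contained in any answer, then all answers are also valid for $H+uv$, which has maximum degree at most $\Delta$. The algorithm would then accept this graph as well. Hence the answers cover all non-edges of $H$, and there are at least $\theta(H)$ queries.
\end{proof}

\section{Open problems}\label{sec:open}

When $n$ is polynomial in $\Delta$, our bounds still differ by a factor of $\log\log\Delta$. This loss comes only from Theorem~\ref{thm:family}. By Lemma~\ref{lem:across}, families with $q=\Omega(s)$ and $|\cF|=s^{\Omega(1)}$ for all large $s$ would remove it.

\begin{problem}
Is $\theta(n,\Delta)=\cO(\Delta^2\log n/\log\Delta)$ for all $2\le\Delta\le n$?
\end{problem}

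For the Prague dimension, the term $\log\log n$ in the lower bound leaves a gap when $n$ is very large. The counting argument for $\theta$ shows that Theorem~\ref{thm:main} is tight in this range for colourings with $\cO(\Delta)$ colours, so an improvement would have to use more colours.

\begin{problem}
Is $\pdim(n,\Delta)=\Omega(\Delta\log n/\log\Delta)$ when $n$ is sufficiently large in terms of $\Delta$?
\end{problem}

Finally, our covers are built from the graph, whereas a cover-free family has to work for all neighbourhoods at once. We therefore do not close the gap for cover-free families, and the following question, highlighted by Michel and Scott \cite{MS24}, remains open. Our results show that in the analogous problem for a given graph, the logarithmic saving over the random construction is real.

\begin{problem}
For all $r\ge2$ and all large $n$, is there a family of $n$ sets on $\cO(r^2\log n/\log r)$ points in which no set is contained in the union of $r$ others?
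\end{problem}

\end{document}
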